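\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Ha}{\mathcal{H}^{m-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{On the minimization of large Dirichlet eigenvalues without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the minimization problem
\[
P_k(c)=\inf\{\lambda_k(\Omega):\Omega\ \textup{open in}\ \R^m,\ \Pa(\Omega)=c,\ |\Omega|<\infty\},
\]
where $\lambda_k$ is the $k$'th Dirichlet eigenvalue and $\Pa$ is the perimeter. In every dimension $m\ge2$ the minimizers converge to the ball $B$ of perimeter $c$ as $k\to\infty$, in the Hausdorff metric and at an explicit rate. This answers a question of Bucur and Freitas. We also prove that $P_k(c)=\lambda_k(B)+o(k^{1/m})$, which determines the first two terms in the asymptotics of $P_k(c)$.
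\end{abstract}

\section{Introduction}

For an open set $\Omega\subset\R^m$, $m\ge2$, of finite Lebesgue measure $|\Omega|$, let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ be the eigenvalues of the Dirichlet Laplacian $-\Delta_\Omega$, and let $\Pa(\Omega)$ be the De Giorgi perimeter. De Philippis and Velichkov (Theorem 1.1 in \cite{DPV}) proved that
\begin{equation}\label{e1}
P_k(c)=\inf\{\lambda_k(\Omega):\Omega\ \textup{open in}\ \R^m,\ \Pa(\Omega)=c,\ |\Omega|<\infty\}
\end{equation}
is attained, and that the minimizers are bounded and connected. In the plane the minimizers are convex, and Bucur and Freitas \cite{BF} used this to show that they converge to a disc as $k\to\infty$. For $m\ge3$ the convergence, and even a bound on the diameter independent of $k$, were left open in \cite{BF,DPV,vdB}.

Van den Berg (Theorem 1 in \cite{vdB}) proved convergence in all dimensions when only convex sets are admitted. His theorem covers a class of constraints which includes the perimeter. Farrington \cite{Fa} obtained analogues for other boundary conditions, and Frank and Larson \cite{FL} treated Riesz means under a measure constraint. These results also rely on convexity. Averages of eigenvalues were considered by Freitas \cite{Fr}.

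Our first result removes convexity for the perimeter constraint. Let $B_r$ be the open ball with centre $0$ and radius $r$, and let $\omega_m=|B_1|$. By scaling we may take $c=m\omega_m$. Deleting a point from a minimizer gives another minimizer, so we fix a representative. Let $\widehat\Omega$ be the union of all open balls $B$ with $|B\setminus\Omega|=0$. Then $\Omega\subset\widehat\Omega\subset\overline\Omega$ and $|\widehat\Omega\setminus\Omega|=0$, and $\widehat\Omega$ is a minimizer whenever $\Omega$ is. Put
\[
\epsilon_k=\begin{cases}k^{-1/4}(\log k)^{1/2},&m=2,\\ k^{-1/6}(\log k)^{3/2},&m=3,\\ (k^{-1/m}\log k)^{2/(m+1)},&m\ge4.\end{cases}
\]

\begin{theorem}\label{the1}
Let $m\ge2$. There are constants $C$ and $k_0$, depending only on $m$, such that if $k\ge k_0$ then every minimizer $\Omega_k^*$ of \eqref{e1} with $c=m\omega_m$ satisfies, after a translation,
\[
B_{1-C\epsilon_k}\subset\widehat{\Omega_k^*}\subset B_{1+C\epsilon_k}.
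\]
In particular, any sequence of minimizers has bounded diameters, and converges up to translations to $B_1$ in the Hausdorff metric. The sets $\widehat{\Omega_k^*}$ also converge in the complementary Hausdorff metric.
\end{theorem}

Our second result shows that the ball is optimal up to and including the second term of Weyl's law. It appears to be new also for $m=2$.

\begin{theorem}\label{the2}
Let $m\ge2$ and $c=m\omega_m$. As $k\to\infty$,
\[
P_k(c)^{1/2}=\lambda_k(B_1)^{1/2}+o(1)=2\pi\omega_m^{-2/m}k^{1/m}+\frac{\pi\omega_{m-1}}{2\omega_m}+o(1),
\]
and any sequence of minimizers satisfies $|\Omega_k^*|=\omega_m-o(k^{-1/m})$.
\end{theorem}

Hence the upper bound for the measure of a minimizer in Theorem 2(v) of \cite{vdB} is asymptotically sharp. For $m=2$, Theorem \ref{the2} and Bonnesen's inequality improve the rate in Theorem \ref{the1} to $o(k^{-1/4})$. The exponent $2/(m+1)$ in $\epsilon_k$ is the one in Fuglede's stability estimate for convex bodies \cite{Fu}. We do not claim that $\epsilon_k$ is optimal, and we do not decide whether the minimizers are convex for large $k$.

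Our last result concerns general constraints. Let $\mathcal A$ be a non-empty collection of non-empty open sets of finite measure which is closed under homotheties. Let $\T:\mathcal A\to(0,\infty)$ satisfy the following hypotheses, labelled to match \cite{vdB}.
\begin{enumerate}
\item[(b)] There is $\tau>0$ such that $\T(t\Omega)=t^\tau\T(\Omega)$ for $t>0$ and $\Omega\in\mathcal A$.
\item[(c1)] $T^*=\inf\{\T(\Omega):\Omega\in\mathcal A,\ |\Omega|=1\}>0$.
\item[(d$'$)] For each $M$, the perimeter is bounded on $\{\Omega\in\mathcal A:|\Omega|=1,\ \T(\Omega)\le M\}$.
\end{enumerate}

\begin{theorem}\label{the3}
Let $I_k(c)=\inf\{\lambda_k(\Omega):\Omega\in\mathcal A,\ \T(\Omega)=c\}$ and $V=(c/T^*)^{m/\tau}$. Then
\[
I_k(c)\sim4\pi^2\big(k/(\omega_mV)\big)^{2/m},\qquad k\to\infty.
\]
If $\Omega_k\in\mathcal A$, $\T(\Omega_k)=c$ and $\lambda_k(\Omega_k)\sim I_k(c)$, then $|\Omega_k|\to V$.
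\end{theorem}

For convex sets, hypothesis (d) of \cite{vdB} implies (d$'$), and Theorem 1(ii) of \cite{vdB} then follows from Theorem \ref{the3} and Blaschke's selection theorem. Omitting (d$'$) would require a proof of P\'olya's conjecture. Indeed, when $\T$ is Lebesgue measure on all open sets, the asymptotic formula above is equivalent to that conjecture \cite{CE}.

The difficulty in Theorem \ref{the1} is to exclude long thin parts. Cutting these off saves perimeter but loses eigenvalues. A dilation need not restore them, since there may be a spectral gap above $\lambda_k$. We restore them instead by attaching a flat lens to the main body. For fixed $k$, cutting arguments were used in \cite{DPV,BM}. Theorem \ref{the2} requires a two-term Weyl law for domains which vary with the energy and may have unbounded curvature. Its proof adapts ideas of Seeley \cite{Se} and Ivrii \cite{Iv}: near the boundary one chooses the direction of time, and in the interior one uses the non-periodicity of the billiard.

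Theorems \ref{the1}, \ref{the2} and \ref{the3} are proved in Sections \ref{sec2}, \ref{sec3} and \ref{sec4} respectively.

\section{Proof of Theorem \ref{the1}}\label{sec2}

Unless stated otherwise, $C$ and the constants implied by $\lesssim$ and $\asymp$ depend only on $m$. We write $\hat x=x/|x|$, $A^\ell=\{x:\dist(x,A)<\ell\}$, $L_m=(2\pi)^{-m}\omega_m$, and
\[
N(\Omega;\lambda)=\sharp\{i:\lambda_i(\Omega)\le\lambda\},\qquad N(\Omega)=N(\Omega;1),\qquad e_\Omega=\sum_{\lambda_i(\Omega)\le1}u_i^2,
\]
where the $u_i$ are orthonormal eigenfunctions. Comparison with the heat kernel of $\R^m$ gives $e_\Omega\lesssim1$. We use standard facts on sets of finite perimeter \cite{AFP}. The outer normal on the reduced boundary $\partial^*\Omega$ is $\nu$, and its component orthogonal to $\hat x$ is $\nu_{\tan}$. Note that $|\nu_{\tan}|^2\le|\nu-\hat x|^2=2(1-\nu\cdot\hat x)$.

We begin with two lemmas on an arbitrary open set $\Omega$ of finite measure. Decompose $\Omega$ into dyadic Whitney cubes $Q$ with sides $d=d_Q$. Choose real $\chi_Q\in C_c^\infty(\Omega)$, supported in the concentric cubes $\frac98Q$, with $\sum\chi_Q^2=1$, $\|\chi_Q\|_2^2\asymp d^m$ and $|\partial^\gamma\chi_Q|\le C_\gamma d^{-|\gamma|}$. Then
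\begin{equation}\label{e2}
N(\Omega)-L_m|\Omega|=\sum_Q\E_Q,\qquad \E_Q=\int\chi_Q^2(e_\Omega-L_m).
\end{equation}
Let $\phi_\xi=\chi_Qe^{i\xi\cdot x}/\|\chi_Q\|_2$. Let $F_\xi$ and $G_\xi$ be the distribution functions of the spectral measures of $\phi_\xi$ for $-\Delta_\Omega$ and $-\Delta_{\R^m}$ respectively. By Plancherel's theorem,
\begin{equation}\label{e3}
\E_Q=(2\pi)^{-m}\|\chi_Q\|_2^2\int_{\R^m}\big(F_\xi(1)-G_\xi(1)\big)\,d\xi.
\end{equation}

\begin{lemma}\label{whit}
We have $|\E_Q|\lesssim\min\{d^m,d^{m-1}\}$. If $d\ge1$ then
\begin{equation}\label{e4}
|F_\xi(1)-G_\xi(1)|\lesssim\big(1+d\,\big||\xi|-1\big|\big)^{-2m}.
\end{equation}
\end{lemma}
\begin{proof}
For $d\ge1$ we have $\|(\Delta+|\xi|^2)^m\phi_\xi\|_2\lesssim((1+|\xi|)/d)^m$. By Chebyshev's inequality, both $F_\xi(1)$ and $G_\xi(1)$ differ from $1_{\{|\xi|\le1\}}$ by at most a constant times the right hand side of \eqref{e4}. This proves \eqref{e4}, and \eqref{e3} gives $|\E_Q|\lesssim d^{m-1}$. For $d<1$ we use $e_\Omega\lesssim1$.
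\end{proof}

Tile $\R^m$ by unit cubes, and call such a cube $Q$ heavy if $|Q\cap\Omega|>\frac12$. If $u\in H_0^1(\Omega)$ and $Q$ is not heavy then $(\int_Qu)^2\le\frac12\int_Qu^2$. So Poincar\'e's inequality gives, for every unit cube,
\begin{equation}\label{e5}
\int_Q|\nabla u|^2+2\cdot1_{\{Q\ \mathrm{heavy}\}}\Big(\int_Qu\Big)^2\ge2\int_Qu^2.
\end{equation}
In particular $N(\Omega)$ is at most the number of heavy cubes, and $N(\Omega)\le2|\Omega|$.

\begin{lemma}\label{cut}
There is $C_0=C_0(m)$ such that if $k\ge2$, $\lambda_k(\Omega)\le1$, $\ell\ge C_0\log k$, and $A\ne\emptyset$ is measurable, then
\[
N\big(\Omega\cap A^\ell;\lambda_k(\Omega)+k^{-2}\big)\ge k-2|\Omega\setminus A|.
\]
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the set of heavy cubes disjoint from $A$, so that $j=\sharp\mathcal G\le2|\Omega\setminus A|$. We may assume that $j<k$. The form
\[
q(u)=\int|\nabla u|^2+2\sum_{Q\in\mathcal G}\Big(\int_Qu\Big)^2,\qquad u\in H_0^1(\Omega),
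\]
differs from the Dirichlet form by a form of rank at most $j$. So it has $k-j$ orthonormal eigenfunctions with eigenvalues at most $\lambda_k(\Omega)$. We prove a decay estimate of Agmon type for these.

Let $v$ be one of them. Put $\varrho=\dist(\cdot,A)$, $b=1+\sqrt m$ and
\[
I_v(s)=\int_{\{\varrho>s\}}(|\nabla v|^2+v^2)\le2.
\]
For $s\ge0$, test the eigenvalue equation with $\eta v$, where $\eta=\min\{1,(\varrho-s)_+\}$. This expresses $0$ as a sum over unit cubes. A cube on which $\eta\equiv1$ is disjoint from $A$, and by \eqref{e5} it contributes at least $\frac13\int_Q(|\nabla v|^2+v^2)$. A cube on which $\eta\equiv0$ contributes nothing. Any other cube lies in $\{s-b<\varrho\le s+b\}$, and contributes at least $-C\int_Q(|\nabla v|^2+v^2)$. Hence
\[
I_v(s+b)\le C\big(I_v(s-b)-I_v(s+b)\big),
\]
and so $I_v(s)\lesssim e^{-s/C}$.

By the Cauchy--Schwarz inequality, $I_u(s)\lesssim ke^{-s/C}$ for every normalized $u$ in the span of these eigenfunctions. Let $\zeta=\min\{1,(\ell-1-\varrho)_+\}$. Then $\zeta u\in H_0^1(\Omega\cap A^\ell)$, and
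\[
\int|\nabla(\zeta u)|^2\le\lambda_k(\Omega)+CI_u(\ell-2),\qquad\int(\zeta u)^2\ge1-I_u(\ell-2).
\]
For large $C_0$ the lemma follows from the min-max principle.
\end{proof}

Let $p(k)=cP_k(c)^{(m-1)/2}$. By scaling, this is the least perimeter of an open set $U$ of finite measure with $N(U)\ge k$. For every open $U$ of finite measure,
\begin{equation}\label{e6}
p(k)\le\lambda_k(U)^{(m-1)/2}\Pa(U).
\end{equation}
From now on $k$ is large, $\ell=C_0\log k$, and $\Omega$ is a \emph{normalized minimizer}. By this we mean the homothety of $\widehat{\Omega_k^*}$ with $\lambda_k(\Omega)=1$ and $\Pa(\Omega)=p(k)$. Define $R$ by $|\Omega|=|B_R|$. Since $k\le2|\Omega|$ and $\Pa(B_R)\le p(k)\lesssim k^{(m-1)/m}$, we have $R\asymp k^{1/m}$ and $p(k)\asymp R^{m-1}$. Parts (i) and (ii) of the next lemma follow \cite{DPV}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\textup{(i)}] For every $x$ and almost every $r$, $\Pa(\Omega;B(x;r))\le\Ha(\partial B(x;r)\setminus\Omega)$. Hence $\Pa(\Omega;B(x;r))\lesssim r^{m-1}$ for all $r$.
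\item[\textup{(ii)}] If $x\notin\Omega$ then $|B(x;r)\setminus\Omega|\gtrsim r^m$ for all $r>0$.
\item[\textup{(iii)}] We have $p(k)\le\Pa(B_{R+C\ell})$. After a translation, $B_{R/2}\subset\Omega$ and
\begin{equation}\label{e7}
|\Omega\triangle B_R|\lesssim R^m(\ell/R)^{1/2},\qquad\int_{\partial^*\Omega}(1-\nu\cdot\hat x)\,d\Ha\lesssim\ell R^{m-2}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{e6} and monotonicity, $\Pa(\Omega\cup B(x;r))\ge\Pa(\Omega)$. This gives (i).

If $x\notin\Omega=\widehat\Omega$ then $y(r)=|B(x;r)\setminus\Omega|$ is positive for $r>0$. By (i) and the isoperimetric inequality, $y^{(m-1)/m}\lesssim y'$. Integration gives (ii).

By (ii) and the relative isoperimetric inequality, the ball of radius $Cd$ about a Whitney cube of side $d$ contains perimeter $\gtrsim d^{m-1}$. For fixed $d$ these balls have bounded overlap. So there are $\lesssim(R/d)^{m-1}$ cubes of side $d$. Lemma \ref{whit} and \eqref{e2} now give $N(\Omega)=L_m|B_R|+O(\ell R^{m-1})$. The same estimate applies to balls. Therefore $N(B_{R+C\ell})\ge N(\Omega)\ge k$, and $p(k)\le\Pa(B_{R+C\ell})$.

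Theorem 1.1 of Fusco and Julin \cite{FJ} states that any set of finite perimeter with $|\Omega|=|B_R|$ satisfies, after a translation,
\[
\frac{|\Omega\triangle B_R|^2}{R^{2m}}+\frac1{R^{m-1}}\int_{\partial^*\Omega}|\nu-\hat x|^2\,d\Ha\lesssim\frac{\Pa(\Omega)-\Pa(B_R)}{R^{m-1}}.
\]
This gives \eqref{e7}. The inclusion $B_{R/2}\subset\Omega$ follows from \eqref{e7} and (ii).
\end{proof}

We keep this translation. A separate ball carrying $j$ eigenvalues has perimeter of order $j^{(m-1)/m}$. The next lemma provides $j$ eigenvalues at a smaller cost.

\begin{lemma}\label{lens}
There is $K=K(m)$ such that for all integers $j$ with $K\ell^m\le j\le\ell R^{m-1}$,
\[
p(k)-p(k-j)\lesssim\ell\,(j/\ell)^{(m-2)/(m-1)}.
\]
\end{lemma}
\begin{proof}
Let $\Omega'$ be a normalized minimizer for $n=k-j\ge k/2$. Put $\theta=2^{-m-3}L_m$ and $\rho=\eta(j/\ell)^{1/(m-1)}\le\eta R$, where $\eta=\eta(m)$ is small. By Lemma \ref{basic}(iii), $\Omega'$ contains a ball of radius $\rho$. If $K$ is large in terms of $\eta$ then $\omega_m\rho^m>j/\theta$. Sliding the ball to infinity, we find a ball $B$ of radius $\rho$ with $|B\setminus\Omega'|=j/\theta$. The isoperimetric inequality gives $\Pa(\Omega'\cap B)\ge m|\Omega'\cap B|/\rho$, and so
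\begin{equation}\label{e8}
\Pa(\Omega'\cup B)\le\Pa(\Omega')+\Pa(B)-\Pa(\Omega'\cap B)\le p(n)+\frac{mj}{\theta\rho}.
\end{equation}

Take a grid of open cubes of side $4\ell$. Let $G$ be the union of those cubes $Q\subset B$ for which $|Q\cap\Omega'|\le\theta|Q|$. Every other cube $Q\subset B$ satisfies $|Q\setminus\Omega'|\lesssim\ell\,\Pa(\Omega';Q)$, by the relative isoperimetric inequality. The cubes which meet $\partial B$ cover a part of $B$ of measure $\lesssim\ell\rho^{m-1}$. So by Lemma \ref{basic}(i), for small $\eta$,
\[
|G|\ge j/\theta-C\ell\rho^{m-1}\ge j/(2\theta).
\]
Apply Lemma \ref{cut} to $\Omega'$ with $A=\R^m\setminus G$. The set $A^\ell$ misses the concentric cube of side $2\ell$ in each $Q\subset G$. For large $k$ each of these smaller cubes has at least $\frac12L_m(2\ell)^m=4\theta|Q|$ eigenvalues not exceeding $1$. Dirichlet bracketing gives
\[
N(\Omega'\cup B;1+n^{-2})\ge n-2\theta|G|+4\theta|G|\ge k.
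\]
The lemma follows from \eqref{e6} and \eqref{e8}.
\end{proof}

\begin{lemma}\label{thick}
There is $C_1=C_1(m)$ such that $|\Omega\cap B(x;C_1\ell)|\ge1/C_1$ for all $x\in\Omega$.
\end{lemma}
\begin{proof}
Put $w(r)=|\Omega\cap B(x;r)|$, $M(r)=\int_{B(x;r)}e_\Omega\lesssim w(r)$ and $Y=w+kM$. We claim that if $0<\sigma\le1$, and $w(r+\sigma)$ is less than a small constant, then
\begin{equation}\label{e9}
Y(r)\le C\sigma^{-2}w(r+\sigma)^{1/m}Y(r+\sigma).
\end{equation}
We use the identity $\int|\nabla(\zeta u)|^2=-\int\zeta^2u\Delta u+\int|\nabla\zeta|^2u^2$ for cut-off functions $0\le\zeta\le1$ with $|\nabla\zeta|\lesssim1/\sigma$.

First take $u=u_i$, with $\zeta=1$ on $B(x;r)$ and $\zeta$ supported in $B(x;r+\sigma)$. Apply the Faber--Krahn inequality in $\Omega\cap B(x;r+\sigma)$ and sum over $i$. This gives
\[
M(r)\lesssim\sigma^{-2}w(r+\sigma)^{2/m}M(r+\sigma).
\]

Next take a normalized $u$ in the span of $u_1,\dots,u_k$, with $\zeta=0$ on $B(x;r+\sigma/2)$ and $\zeta=1$ outside $B(x;r+\sigma)$. Since $u^2\le e_\Omega$ and $(\Delta u)^2\le e_\Omega$, we have
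\[
\int|\nabla(\zeta u)|^2\le1+C\sigma^{-2}M(r+\sigma),\qquad\int(\zeta u)^2\ge1-M(r+\sigma)\ge\tfrac12.
\]
So for $r<s<r+\sigma/2$ the set $U=\Omega\setminus\overline{B(x;s)}$ satisfies $\lambda_k(U)\le1+C\sigma^{-2}M(r+\sigma)$. By \eqref{e6}, $\Pa(\Omega)-\Pa(U)\lesssim k\sigma^{-2}M(r+\sigma)$. For almost every such $s$,
\[
w(r)^{(m-1)/m}\lesssim\Pa(\Omega\cap B(x;s))=\Pa(\Omega)-\Pa(U)+2w'(s).
\]
Averaging over $s$ gives $w(r)^{(m-1)/m}\lesssim\sigma^{-2}Y(r+\sigma)$. Together with the bound for $M(r)$, this proves \eqref{e9}.

Let $n=\lceil2\log_2k\rceil$, and suppose that $w(n+2)$ is less than a sufficiently small constant. Then \eqref{e9} gives $Y(r)\le\frac12Y(r+1)$ for $r\le n+1$, so that $Y(2)\lesssim1/k$. By \eqref{e9} again, $y_i=Y(1+2^{-i})$ satisfies $y_{i+1}\le C4^iy_i^{1+1/m}$. For large $k$, induction gives $y_i\le4^{-mi}y_0$. Hence $w(1)=0$. This is impossible, since $\Omega$ is open and contains $x$.
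\end{proof}

\begin{proof}[Proof of Theorem \ref{the1}]
We treat the outer and inner inclusions together. For $t\ge0$ let either
\[
W_t=\Omega\setminus B_{R+t},\quad\Sigma_t=\partial^*\Omega\setminus B_{R+t},\qquad\textup{or}\qquad W_t=B_{R-t}\setminus\Omega,\quad\Sigma_t=\partial^*\Omega\cap B_{R-t}.
\]
In both cases $W_t$ is disjoint from $B_{R/2}$. Put
\[
v(t)=|W_t|,\quad a(t)=-v'(t),\quad S(t)=\Ha(\Sigma_t),\quad X(t)=\int_{\Sigma_t}(1-\nu\cdot\hat x)\,d\Ha.
\]
Thus $a(t)$ is the area of the slice of $W_0$ by the sphere of radius $R\pm t$. The divergence theorem for $\hat x$ on $W_t$ gives, for almost every $t$,
\begin{equation}\label{e10}
|S(t)-a(t)-X(t)|\lesssim v(t)/R.
\end{equation}

Let $v_0=\ell R^{m-1}$. Fix $t$ such that $v=v(t)\ge K\ell^m$, and put
\[
\Phi=\ell\big(\min\{v,v_0\}/\ell\big)^{(m-2)/(m-1)}.
\]
We claim that
\begin{equation}\label{e11}
X(s)\lesssim\Phi\quad\textup{for almost every }s\ge t+\ell.
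\end{equation}
If $3v\ge v_0$ this follows from \eqref{e7}. Otherwise $v/R\le\Phi$, and by \eqref{e10} it suffices to show that $S(s)-a(s)\lesssim\Phi$. In the inner case $S\le a$ by Lemma \ref{basic}(i). In the outer case let $j=\lceil2v\rceil$. Lemma \ref{cut} with $A=B_{R+t}$ gives $\lambda_{k-j}(\Omega\cap B_{R+s})\le1+k^{-2}$. So by \eqref{e6} and Lemma \ref{lens},
\[
S(s)-a(s)=p(k)-\Pa(\Omega\cap B_{R+s})\le p(k)-p(k-j)+1\lesssim\Phi.
\]
This proves \eqref{e11}.

Next we bound the distance over which $v$ is halved. Put $A_*=(v^2/\Phi)^{(m-1)/(m+1)}$ and $T=v/A_*$. Then
\begin{equation}\label{e12}
T=R(\ell/R)^{2/(m+1)}\times\begin{cases}(v/v_0)^{1/(m+1)},&v\le v_0,\\(v/v_0)^{(3-m)/(m+1)},&v\ge v_0.\end{cases}
\end{equation}
By \eqref{e7}, $v/v_0\lesssim(R/\ell)^{1/2}$. Hence $A_*\lesssim R^{m-1}$ and $T=o(R)$. Also $\Phi/A_*\le(\ell^m/v)^{2/(m^2-1)}$. Let $\eta>0$ be small. If $v\ge K'\ell^m$, with $K'\ge K$ and $k$ large in terms of $\eta$, then $\Phi+v/R\le\eta A_*$.

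Since $\int_t^\infty a=v$, there is $s\in(t+\ell,t+\ell+T/\eta)$ at which \eqref{e10} and \eqref{e11} hold and $a(s)\le\eta A_*$. Then $S(s)\lesssim\eta A_*$. As $S$ is non-increasing and $X\ge0$, \eqref{e10} gives $a(s')\lesssim\eta A_*$ for almost every $s'>s$. For small $\eta$ each of these slices occupies at most half of its sphere. By the isoperimetric inequality on the sphere, $a(s')$ is then at most $C(\eta A_*)^{1/(m-1)}$ times the perimeter of the slice. The coarea formula and the Cauchy--Schwarz inequality give
\[
v(s)\lesssim(\eta A_*)^{\frac1{m-1}}\int_{\Sigma_s}|\nu_{\tan}|\,d\Ha\lesssim(\eta A_*)^{\frac1{m-1}}\big(S(s)X(s)\big)^{1/2}\lesssim\eta^{\frac{m+1}{2(m-1)}}v.
\]
We fix $\eta=\eta(m)$ so that $v(s)\le v/2$.

Start at $t=0$ and iterate. After $O(\log k)$ steps we reach $t_1$ with $v(t_1)<K'\ell^m$. The step lengths \eqref{e12} are dominated by geometric series, except when $m=3$ and $v\ge v_0$, where there are $O(\log k)$ equal terms. Summation gives $t_1\lesssim R\epsilon_k$.

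In the inner case, Lemma \ref{basic}(ii) now gives $B_{R-t_1-C\ell}\subset\Omega$. In the outer case, suppose that $\Omega$ contains a point of modulus $R+t_1+t_2$ with $t_2>0$. Since $\Omega$ is connected, it contains points of every smaller modulus. So there are at least $t_2/(2C_1\ell)-1$ disjoint balls of radius $C_1\ell$ outside $B_{R+t_1}$ with centres in $\Omega$. Lemma \ref{thick} gives $t_2\lesssim\ell^{m+1}\lesssim R\epsilon_k$. We conclude that
\begin{equation}\label{e13}
B_{R(1-C\epsilon_k)}\subset\Omega\subset B_{R(1+C\epsilon_k)}.
\end{equation}
Finally $\Omega=P_k(c)^{1/2}\widehat{\Omega_k^*}$, and $R\le P_k(c)^{1/2}\le R+C\ell$ by Lemma \ref{basic}(iii).
\end{proof}

\section{Proof of Theorem \ref{the2}}\label{sec3}

Let $\alpha=1/(7(m+1))$, and let $h=1/R$ tend to $0$ along a sequence. We consider functions $g=g_h\in C^\infty(\partial B_1)$ such that
\begin{equation}\label{e14}
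\|g-1\|_\infty\lesssim h^{3\alpha},\qquad\|\nabla^jg\|_\infty\le C(j,m)\,h^{3\alpha-(j-1)(\alpha+1/2)},\quad j\ge1.
\end{equation}
Put $E_h=\{t\theta:\theta\in\partial B_1,\ 0\le t<g(\theta)\}$ and $E=RE_h$.

\begin{proposition}\label{weyl}
Under \eqref{e14}, $N(E)=L_m|E|-\frac14L_{m-1}\Pa(B_R)+o(R^{m-1})$.
\end{proposition}

Let $f(x)=g(\hat x)-|x|$, which is positive in $E_h$ and vanishes on $\partial E_h$. Put $r=h^{1-\alpha}$ and $\kappa=h^{2\alpha-1/2}$. For $|x|\ge\frac12$,
\begin{equation}\label{e15}
\nabla f=-\hat x+O(h^{3\alpha}),\qquad|\partial^\gamma f|\le C_\gamma\kappa r^{2-|\gamma|}\quad(|\gamma|\ge2).
\end{equation}

We first show that waves in $E_h$ follow the billiard of the ball. Let $U(t)=e^{iht\Delta_{E_h}}$ and $U_0(t)=e^{iht\Delta_{\R^m}}$. Functions are restricted to $E_h$ or extended by zero as needed. Let $\Psi_t(x,\xi)$ be the billiard flow in $B_1$ with velocity $2\xi$. Neighbourhoods in phase space are taken to be bounded products $V_1\times V_2$. A family $\phi=\phi_h$ is \emph{localized} in $V_1\times V_2$ if $1_{V_1^c}\phi$ and $1_{V_2^c}(hD)\phi$ are $O(h^\infty)$ in $L^2$, where $D=-i\nabla$.

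For $b\in C_c^\infty(\Gamma)$ and bounded $t$, the kernel of $U_0(t)b(hD)$ satisfies
\begin{equation}\label{e16}
\Big|(2\pi h)^{-m}\int e^{i((x-y)\cdot\xi-t|\xi|^2)/h}b(\xi)\,d\xi\Big|\le C_nh^{-m}(h/\delta)^n
\end{equation}
for all $n$, provided that $\delta=\dist(x-y,2t\Gamma)$ is at least a fixed positive multiple of $|t|$. This follows by integration by parts, and it also applies to the derivatives $(h\partial_x)^\gamma$ of the kernel. In particular, $U_0$ transports localization along straight lines.

\begin{lemma}\label{refl}
Let $z_0=(x_0,\xi_0)$ with $x_0\in B_1$ and $\xi_0\ne0$, and let $\tau>0$ be such that $\Psi_\tau(z_0)\in B_1\times\R^m$. For each neighbourhood $V'$ of $\Psi_\tau(z_0)$ there is a neighbourhood $V$ of $z_0$ with the following property. If $\phi$ is bounded in $L^2$ and localized in $V$, then $U(\tau)\phi=\psi+o(1)$ in $L^2$, where $\psi$ is bounded and localized in $V'$. If the orbit has no reflection before time $\tau$, we may take $\psi=U_0(\tau)\phi$.
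\end{lemma}
\begin{proof}
In this proof constants may depend on everything except $h$. We may replace $\phi$ by $b(hD)\phi$, with $b$ supported near $\xi_0$. Let $w(t)=U_0(t)\phi$ and $\mathcal S=\partial_t-ih\Delta$. If there is no reflection, take $\zeta\in C_c^\infty(B_1)$ equal to $1$ near the orbit. Then $\mathcal S(\zeta w)=O(h^\infty)$, and Duhamel's formula proves the assertion.

By composition it remains to treat an arbitrarily short time interval $[0,\tau]$ containing one reflection. Suppose that this occurs at time $t_0$ and at the point $y_0$, and that it changes $\xi_0$ to $\xi_0'$. The reflection is transversal. So by \eqref{e15} there are a ball $O$ centred at $y_0$, neighbourhoods $\Gamma$ of $\xi_0$ and $\Gamma'$ of $\xi_0'$, and $c_0>0$, such that on the doubled ball $2O$,
\begin{equation}\label{e17}
\xi\cdot\nabla f\le-c_0\quad(\xi\in\Gamma),\qquad\xi\cdot\nabla f\ge c_0\quad(\xi\in\Gamma').
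\end{equation}
We take $\tau$ and $V$ so small that $b\in C_c^\infty(\Gamma)$, that $w=O(h^\infty)$ outside $O$, and that $O+2t(\Gamma\cup\Gamma')\subset2O$ for $|t|\le\tau$.

\emph{The incident wave near the boundary.} Let $\Lambda=O\cap\{|f|\le3r\}$. If $x,y\in\Lambda$ and $Cr\le|t|\le\tau$, then \eqref{e17} gives $\dist(x-y,2t\Gamma)\gtrsim|t|$. So by \eqref{e16}, the uniformly bounded operator $1_\Lambda U_0(t)|b|^2(hD)1_\Lambda$ is $O(h^\infty)$ for such $t$. The same holds with $\xi^\gamma b$ in place of $b$. The $TT^*$ argument and Schur's test in the time variable give
\begin{equation}\label{e18}
\int_0^\tau\|(h\partial)^\gamma w(t)\|_{L^2(\{|f|\le3r\})}^2\,dt\lesssim r,\qquad|\gamma|\le2.
\end{equation}

\emph{The image wave.} On $\{|f|\le2r\}$ let $\sigma(x)=x-2f\nabla f/|\nabla f|^2$ and $\tilde w=w\circ\sigma$. With $\mathbf n=\nabla f/|\nabla f|$, \eqref{e15} gives
\[
\sigma'=I-2\mathbf n\otimes\mathbf n+O(\kappa r),\qquad|\partial^\gamma\sigma|\le C_\gamma\kappa r^{2-|\gamma|}\quad(|\gamma|\ge2).
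\]
Here $\kappa r\to0$. The map $\sigma$ fixes $\partial E_h$ and takes values in $\{|f|\le3r\}$. It is injective, since it moves points by $O(r)$ and $\sigma'$ is nearly constant on that scale. The chain rule gives
\[
|\mathcal S\tilde w|\lesssim h\big(\kappa r|\nabla^2w|+\kappa|\nabla w|\big)\circ\sigma.
\]
Fix $\zeta_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\zeta=\zeta_0(f/r)$. By \eqref{e18},
\begin{equation}\label{e19}
\int_0^\tau\|\zeta\mathcal S\tilde w\|_2\,dt\lesssim\kappa r^{3/2}h^{-1}=h^{\alpha/2}.
\end{equation}

\emph{The reflected wave.} The function $J=-ih1_{E_h}[\Delta,\zeta]\tilde w$ is smooth and supported in $\{r\le f\le2r\}$. If $V$ is small, then $J$ is $O(h^\infty)$ outside a prescribed neighbourhood of $(t_0,y_0)$. Expand $w$ in plane waves and multiply $J$ by a fixed cut-off near $y_0$. This writes $J(t)$, up to $O(h^\infty)$, as a superposition of polynomially bounded mass of functions $a(x)e^{i\xi\cdot\sigma(x)/h}$. Here $\xi$ is near $\xi_0$, $a$ is supported near $y_0$, and $|\partial^\gamma a|\le C_\gamma r^{-|\gamma|}$. The gradient of $\xi\cdot\sigma$ is near $\xi_0'$, and its derivatives of order $j$ are $O(r^{-j})$. In the Fourier integral at a frequency $\xi'/h$, with $\xi'$ away from $\xi_0'$, each integration by parts therefore gains a factor $h^\alpha/(1+|\xi'|)$. Hence $J=b_1(hD)J+O(h^\infty)$ in every Sobolev space, where $b_1\in C_c^\infty(\Gamma')$ is supported in a prescribed neighbourhood of $\xi_0'$.

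Put $v(t)=\int_0^tU_0(t-t')J(t')\,dt'$, so that $\mathcal Sv=J$. By the above and \eqref{e16}, $v(\tau)$ is localized in $V'$ if $V$ is small. If $y\in O$, $f(y)\ge r$, $\xi\in\Gamma'$ and $0\le t\le\tau$, then $f(y+2t\xi)\ge r+2c_0t$ by \eqref{e17}. So $y+2t\xi$ has distance $\gtrsim r+t$ from $\{|f|\le r/2\}$. By \eqref{e16}, $v$ and its derivatives are $O(h^\infty)$ on that set.

Now let
\[
u=w-\zeta\tilde w+\big(1-\zeta_0(4f/r)\big)v.
\]
This function is smooth and vanishes on $\partial E_h$. In $E_h$ it satisfies $\mathcal Su=-\zeta\mathcal S\tilde w+O(h^\infty)$ and $u(0)=\phi+O(h^\infty)$. Also $u(\tau)=v(\tau)+O(h^\infty)$ in $E_h$, since $w(\tau)$ is localized outside $\overline{B_1}$. Duhamel's formula and \eqref{e19} give $U(\tau)\phi=v(\tau)+o(1)$ in $L^2(E_h)$. We may assume that $V'$ lies over a compact subset of $B_1$. Then $\psi=v(\tau)$ has the required properties.
\end{proof}

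\begin{proof}[Proof of Proposition \ref{weyl}]
We use \eqref{e2} for $E$. There are $\lesssim(R/d)^{m-1}$ Whitney cubes of side $d$. Fix a large $d_0$ and a small $\eta$. We divide the cubes into three groups.

(i) \emph{Cubes with $d<d_0$.} In a ball of fixed radius about any point of $\partial E$, the set $E$ lies between two parallel half-spaces whose boundaries are $o(1)$ apart. Suppose that $x\in E$ and $\dist(x,\partial E)\to s<\infty$. By domain monotonicity and the Brownian motion representation, the heat kernel of $E$ at $(x,x)$ tends to that of a half-space at distance $s$ from its boundary, for each positive time. The spectral function of the half-space is continuous in the spectral parameter. So the continuity theorem for Laplace transforms gives $e_E(x)\to e_+(s)$, where
\[
e_+(s)=L_m-(2\pi)^{-m}\omega_{m-1}\int_{-1}^1(1-y^2)^{(m-1)/2}\cos(2sy)\,dy.
\]
Thus $e_E-e_+(\dist(\cdot,\partial E))\to0$ uniformly at bounded distance from $\partial E$. We have $|e_+(s)-L_m|\lesssim(1+s)^{-3/2}$, and Fourier inversion gives $\int_0^\infty(e_+-L_m)\,ds=-\frac14L_{m-1}$. The function $\sum_{d<d_0}\chi_Q^2$ equals $1$ within distance $d_0/C$ of $\partial E$, and vanishes beyond distance $Cd_0$. Integration in polar coordinates gives
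\begin{equation}\label{e20}
\sum_{d<d_0}\E_Q=\Pa(B_R)\Big(-\tfrac14L_{m-1}+O(d_0^{-1/2})+o(1)\Big).
\end{equation}

(ii) \emph{Cubes with $d_0\le d<\eta R$.} Let $\frac12\le|\xi|\le2$, and let
\[
H_\xi(t)=\big|\big\langle\phi_\xi,(e^{it\Delta_E}-e^{it\Delta_{\R^m}})\phi_\xi\big\rangle\big|.
\]
This function is even in $t$. It is the modulus of the difference of the characteristic functions of $F_\xi$ and $G_\xi$. Esseen's smoothing inequality (Section XVI.3 in \cite{Fe}) states that for every $T>0$,
\begin{equation}\label{e21}
\sup|F_\xi-G_\xi|\lesssim\int_0^TH_\xi(t)\frac{dt}t+\frac{\sup G_\xi'}T.
\end{equation}
Integrating $|\hat\phi_\xi(\xi')|^2\lesssim d^m(1+d|\xi'-\xi|)^{-2m}$ over spheres gives $\sup G_\xi'\lesssim d$.

The function $\chi_Q(x-2t\xi)e^{i\xi\cdot x-it|\xi|^2}/\|\chi_Q\|_2$ solves the Schr\"odinger equation with an error $O(d^{-2})$ in $L^2$. Suppose that its support stays in $E$ either for $0\le t\le T$ or for $-T\le t\le0$. Then Duhamel's formula and evenness give
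\begin{equation}\label{e22}
H_\xi(t)\lesssim|t|d^{-2},\qquad|t|\le T.
\end{equation}

Let $y$ be the centre of $Q$, let $\vartheta=(h^{3\alpha}+d/R+1/d)^{1/3}$, which is small, and let $T=d/\vartheta$. By \eqref{e15}, $(\nabla f)(x/R)=-\hat y+O(\vartheta^2)$ for $|x-y|\le CT$. If $|\xi\cdot\hat y|\ge\vartheta$, then $f(\cdot/R)$ increases there in one of the directions $\pm\xi$. So \eqref{e22} holds, and \eqref{e21} gives $|F_\xi(1)-G_\xi(1)|\lesssim\vartheta$. In \eqref{e3} we use the minimum of this bound and \eqref{e4} for these $\xi$, and \eqref{e4} alone for all other $\xi$. We obtain $|\E_Q|\lesssim d^{m-1}\vartheta^{1/2}$. Summation over dyadic $d$ gives
\begin{equation}\label{e23}
\sum_{d_0\le d<\eta R}|\E_Q|\lesssim R^{m-1}\big(h^{\alpha/2}\log R+\eta^{1/6}+d_0^{-1/6}\big).
\end{equation}

(iii) \emph{Cubes with $d\ge\eta R$.} Their number is bounded. We show that $F_\xi(1)-G_\xi(1)\to0$, uniformly in these cubes and in $\frac12\le|\xi|\le2$. By \eqref{e3} and \eqref{e4} this implies that
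\begin{equation}\label{e24}
\sum_{d\ge\eta R}|\E_Q|=o(R^{m-1}).
\end{equation}
By compactness it suffices to consider a sequence along which $\xi\to\xi_0$ and $R^{m/2}\chi_Q(R\,\cdot)/\|\chi_Q\|_2\to\chi$ in $L^2$, where $\chi\in C_c^\infty(B_1)$. With $\phi=\chi e^{i\xi\cdot x/h}$ we have, for fixed $\tau>0$,
\[
H_\xi(R\tau)=|\langle\phi,(U(\tau)-U_0(\tau))\phi\rangle|+o(1).
\]

Let $Z$ be the set of $x\in B_1$ such that at time $\tau$ the orbit of $(x,\xi_0)$ either lies on $\partial B_1$, or has been reflected and again has momentum $\xi_0$. This set is relatively closed. The first condition selects countably many points on each line parallel to $\xi_0$. An orbit starting on a line at distance $\rho$ from $0$ stays in a plane, and turns through the angle $2\arccos\rho$ at each reflection. So the second condition allows only countably many $\rho$. Hence $|Z|=0$.

Up to an arbitrarily small error in $L^2$, $\chi$ is therefore a finite sum of smooth functions $\chi_j$ supported in $B_1\setminus Z$, with supports so small that Lemma \ref{refl} applies to $\phi_j=\chi_je^{i\xi\cdot x/h}$. If there is no reflection then $(U(\tau)-U_0(\tau))\phi_j=o(1)$. Otherwise $U(\tau)\phi_j$ is localized, up to $o(1)$, away from the momentum $\xi_0$, while $U_0(\tau)\phi_j$ is localized outside $\overline{B_1}$. Both are then asymptotically orthogonal to $\phi$. Hence $H_\xi(R\tau)\to0$.

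Now take $T=MR$ in \eqref{e21}. Since $H_\xi\le2$ and \eqref{e22} holds for $|t|\le d/C$, dominated convergence gives $\limsup|F_\xi(1)-G_\xi(1)|\lesssim1/M$. As $M$ is arbitrary, \eqref{e24} follows.

To finish the proof, add \eqref{e20}, \eqref{e23} and \eqref{e24}. Let $R\to\infty$, and then let $d_0\to\infty$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the2}]
Let $\Omega$, $R$ and $\ell$ be as in Section \ref{sec2}. We approximate $\Omega$ by a set to which Proposition \ref{weyl} applies. Put $h=1/R$, $\Omega_h=h\Omega$, $\delta=\ell h$, $\beta=h^{3\alpha}$ and $\epsilon=h^{7\alpha}$. By \eqref{e13} and \eqref{e7},
\[
B_{1-\epsilon}\subset\Omega_h\subset B_{1+\epsilon},\qquad\int_{\partial^*\Omega_h}(1-\nu\cdot\hat x)\,d\Ha\lesssim\delta.
\]
For $\theta\in\partial B_1$ let $g_0(\theta)=\int_0^\infty1_{\Omega_h}(t\theta)\,dt$. Unless $t\mapsto1_{\Omega_h}(t\theta)$ has an upward jump, it agrees almost everywhere with the indicator of $(0,g_0(\theta))$. By one-dimensional slicing, the directions with an upward jump have measure $\lesssim\int_{\partial^*\Omega_h}(\nu\cdot\hat x)_-\,d\Ha\lesssim\delta$. So $\Omega_h$ differs from the radial subgraph of $g_0$ by a set of measure $\lesssim\epsilon\delta$.

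The function $g_0$ has bounded variation. Its variation measure $|\nabla g_0|$ is at most a constant times the image under $x\mapsto\hat x$ of the measure $|x|^{1-m}|\nu_{\tan}|\,d\Ha$ on $\partial^*\Omega_h$. In particular its total mass is $\lesssim\delta^{1/2}$. We also have
\[
|\nu_{\tan}|\le\beta\,\nu\cdot\hat x+2(1-\nu\cdot\hat x)/\beta.
\]
By the divergence theorem, the image of $|x|^{1-m}\nu\cdot\hat x\,d\Ha$ is the surface measure of $\partial B_1$. Hence $|\nabla g_0|\le C\beta\Ha+\mu$, where $\mu\ge0$ has mass $\lesssim\delta/\beta$.

We now use the standard Lipschitz truncation. The maximal function of $\mu$ is at most $\beta$ outside a set of measure $\lesssim\delta/\beta^2$. Outside that set and a null set, $g_0$ is $C\beta$-Lipschitz. Extend it from there to a $C\beta$-Lipschitz function $g_1$ with values in $[1-\epsilon,1+\epsilon]$. Then $\|g_1-g_0\|_1\lesssim\epsilon\delta/\beta^2$. Let $g$ be the mollification of $g_1$ on the sphere at scale $h^{\alpha+1/2}$. Then $g$ satisfies \eqref{e14}. Comparison with the mollification of $g_0$ gives
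\[
\|g-g_0\|_1\lesssim\epsilon\delta/\beta^2+h^{\alpha+1/2}\delta^{1/2}\lesssim\ell h^{1+\alpha}.
\]
So the corresponding set $E$ satisfies $|\Omega\triangle E|\lesssim\ell R^{m-1-\alpha}$.

Apply Lemma \ref{cut} to the dilated set $\ell^2\Omega$, with $A=\ell^2E$. After scaling back we obtain
\[
N\big(E^{1/\ell};1+\ell^4k^{-2}\big)\ge k-2\ell^{2m}|\Omega\setminus E|=k-o(R^{m-1}).
\]
The neighbourhood $E^{1/\ell}$ is contained in $(1+Ch/\ell)E$. So some homothety $E'=(1+o(h))E$ satisfies $N(E')\ge k-o(R^{m-1})$. Proposition \ref{weyl} applies to $E'$, and $|E'|=|B_R|+o(R^{m-1})$. Therefore
\[
k\le L_m|B_R|-\tfrac14L_{m-1}\Pa(B_R)+o(R^{m-1}).
\]
Proposition \ref{weyl} for balls now shows that for each fixed $\eta>0$ we have $N(B_{R+\eta})\ge k$ when $k$ is large. That is, $\lambda_k(B_1)^{1/2}\le R+o(1)$. Together with the isoperimetric inequality and minimality, this gives
\[
R\le P_k(c)^{1/2}\le\lambda_k(B_1)^{1/2}\le R+o(1).
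\]
The explicit expansion follows by inverting Proposition \ref{weyl} for balls, since $L_{m-1}/(4L_m)=\pi\omega_{m-1}/(2\omega_m)$. Finally,
\[
|\Omega_k^*|=\omega_mR^mP_k(c)^{-m/2}=\omega_m-o(k^{-1/m}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{the3}}\label{sec4}

\begin{lemma}\label{upper}
If $\Omega$ is open, with finite measure and finite perimeter, then
\[
N(\Omega)\le L_m|\Omega|+C\big(|\Omega|\Pa(\Omega)\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Since $N(\Omega)\le2|\Omega|$, we may assume that $|\Omega|\ge\Pa(\Omega)$. We use Neumann bracketing on cubes $Q$ of side $s=\lceil(|\Omega|/\Pa(\Omega))^{1/2}\rceil$. The relative isoperimetric inequality gives $\min\{|Q\cap\Omega|,|Q\setminus\Omega|\}\lesssim s\Pa(\Omega;Q)$.

If $|Q\cap\Omega|\le|Q|/2$, then by \eqref{e5} the cube contributes at most $2|Q\cap\Omega|\lesssim s\Pa(\Omega;Q)$ eigenvalues. Otherwise it contributes at most the number of its Neumann eigenvalues in $[0,1]$, which is bounded by
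\[
L_ms^m+Cs^{m-1}\le L_m|Q\cap\Omega|+Cs\Pa(\Omega;Q)+C|Q\cap\Omega|/s.
\]
Summation over $Q$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the3}]
By (b) and (c1), $V$ is the supremum of the measures of the admissible sets. Weyl's law for each fixed admissible set gives
\[
\limsup_{k\to\infty}I_k(c)^{m/2}/k\le1/(L_mV).
\]
Let $\Omega_k$ be admissible, with $\Lambda_k=\lambda_k(\Omega_k)\sim I_k(c)$. Since $k\le2|\Omega_k|\Lambda_k^{m/2}$, the measures $|\Omega_k|$ are bounded away from $0$. They are also at most $V$. By (b) and (d$'$) the perimeters $\Pa(\Omega_k)$ are bounded. Lemma \ref{upper}, applied to $\Lambda_k^{1/2}\Omega_k$, gives
\[
k\le L_m|\Omega_k|\Lambda_k^{m/2}+o(k)\le L_mV\Lambda_k^{m/2}+o(k)\le k+o(k).
\]
Both assertions follow.
\end{proof}

\end{document}
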